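\documentclass[aps,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\no}[1]{\langle{:}\,#1\,{:}\rangle}

\begin{document}

\title{Nonclassicality criteria: Necessary and sufficient conditions from intensity correlations of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a necessary and sufficient criterion for the multitime nonclassicality of a parametric amplifier that uses intensity correlations of bounded order and no phase reference. The amplifier may have any drive, detuning, damping, and temperature. It may start in any mixture of coherent states that has an exponentially decaying photon-number distribution and is not confined to a line through the origin of phase space. The field is then nonclassical if and only if an explicit fourth-order inequality is violated, and third order does not suffice. For linear Markovian dynamics of any number of modes, the corresponding order is $2m+2$, where $m$ is the number of distinct positive eigenvalues of the diffusion matrix. This order is optimal for every $m$. When all orders are admitted, intensity correlations and the multitime $P$-representation give the same verdict for every Gaussian initial state.
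\end{abstract}

\maketitle

\section{Introduction}

Gaussian states and parametric amplifiers are basic resources of continuous-variable quantum information \cite{W12}. Their light is called classical when the Glauber-Sudarshan distribution $P$ is a probability distribution \cite{GS63}. Photon counters, however, give access only to intensity correlation functions, which carry no phase reference and generally involve several times. It is therefore natural to ask whether these functions can decide if the field is classical.

Alexanian \cite{A16} examined this question for a displaced-squeezed thermal state in a degenerate parametric amplifier (DPA). He compared the one-time distribution $P(\beta)$ with the usual inequalities for the coherence function $g^{(2)}(\tau)$ and found examples of disagreement in both directions. He concluded that a single set of necessary and sufficient conditions seems out of reach.

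Complete criteria are available when the phase can be measured. Vogel \cite{V08} introduced a multitime $P$ functional and characterized its positivity by an infinite hierarchy of homodyne correlations. Krumm, Sperling, and Vogel \cite{KSV16,KVS17} gave versions based on characteristic functions and filtered distributions, and found two-time nonclassicality in a detuned DPA. Arkhipov \cite{Ar18} identified nonclassical Gaussian states from low-order intensity moments, with the help of added coherent displacements.

Less is known without a phase reference. Multitime intensity inequalities provide sufficient conditions for nonclassicality \cite{M10}. Arvind, Mukunda, and Simon \cite{AMS97} showed that a centered single-mode Gaussian state has nonclassical photon statistics as soon as it is squeezed. Kovtoniuk, Bohmann, and Semenov \cite{KBS26} recently obtained tight inequalities for one-time click statistics and applied them to phase-squeezed states. Their inequalities are complete for the statistics measured, but only sufficient for nonclassicality of the field.

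Here we show that intensity correlations decide the classicality of the entire multitime field for all Gaussian and all classical initial states. Our main result is that, for nondegenerate classical initial states, the infinite hierarchy stops at a finite order, which we determine exactly. The order is four for the DPA. The mechanism is that the anisotropic noise of the amplifier supplies its own phase reference, so that squared increments of the intensity measure a single quadrature.

Section II defines the dynamics. Section III recalls the multitime $P$-representation. Section IV uses a generating function to show that intensity correlations are complete. Section V derives the criteria of finite order and states their optimality. Section VI returns to the examples of Ref.~\cite{A16}, and Section VII gives a summary. The classical models that prove optimality are constructed in the Appendix.

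\section{Parametric amplification}

With a suitable choice of phase, the DPA Hamiltonian is
\begin{equation}
\hat H=\hbar\Delta\,\hat a^\dag\hat a+\frac{i\hbar\Omega}{2}\big(\hat a^{\dag2}-\hat a^2\big)+b\hat a+b^*\hat a^\dag,\qquad \Omega>0 .
\label{H}
\end{equation}
The mode may also lose energy at the rate $\kappa\ge0$ to a Markovian bath with occupation $n_b$. Reference \cite{A16} treats $\Delta=\kappa=0$.

More generally, we allow $M$ modes and any time-independent Lindblad generator $\mathcal L$ whose Hamiltonian is at most quadratic and whose jump operators are linear. Let $u\in\mathbb R^{2M}$ list the real and imaginary parts of the coherent amplitudes. On normally ordered polynomials, the adjoint of $\mathcal L$ acts as \cite{GZ}
\begin{equation}
\mathcal G=(Au+d)^T\nabla+\tfrac12\nabla^TD\nabla ,
\label{G}
\end{equation}
with constant real $A$, $d$, and $D$. The diffusion matrix $D$ is symmetric but need not be positive.

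For the DPA, write the amplitude as $x+ip$. Then
\begin{equation}
A=\begin{pmatrix}\Omega-\kappa/2&\Delta\\-\Delta&-\Omega-\kappa/2\end{pmatrix},\qquad
D=\begin{pmatrix}D_x&0\\0&D_p\end{pmatrix},\qquad
D_{x,p}=\frac{\kappa n_b\pm\Omega}{2}.
\label{D}
\end{equation}
The gain amplifies $x$ and squeezes $p$.

The field is observed during an interval $[0,T]$, with $T>0$ fixed but arbitrary. Throughout, we assume that the initial state obeys $\Tr[\hat\rho\,z^{\hat n}]<\infty$ for some $z>1$, where $\hat n$ is the total photon number. Every Gaussian state does so. The state is \emph{classical} if its $P$ distribution is a probability measure. A classical state is \emph{nondegenerate} if this measure is not concentrated on a proper linear subspace of $\mathbb R^{2M}$. In particular, it is nondegenerate whenever $P$ has a density.

\section{Multitime P-representation}

Let $\no{\cdots}$ denote a normally and time-ordered average. We use the standard positive-$P$ description of such averages \cite{DG80,D21}. Choose a complex matrix $B$ with $BB^T=D$, let $W$ be a real vector Wiener process, and solve
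\begin{equation}
\mathrm dv=(Av+d)\,\mathrm dt+B\,\mathrm dW,\qquad v(t)\in\mathbb C^{2M}.
\label{sde}
\end{equation}
The initial value $v(0)$ is independent of $W$, and its moments are the normally ordered moments of $\hat\rho$.

For a classical state, we draw $v(0)$ from $P$. In general, one may take $v(0)=u+iu'$, where $u$ has the Husimi distribution and $u'$ is an independent centered Gaussian vector with variance $1/2$ per component. The imaginary part removes the smoothing that turns $P$ into the Husimi function. By our assumption on $\hat\rho$, both choices have Gaussian tails. All absolute moments of $v(t)$ are therefore bounded on $[0,T]$.

For polynomials $f_i$ in the field at times $t_1\le\dots\le t_k$,
\begin{equation}
\no{f_1(t_1)\cdots f_k(t_k)}=\E\big[f_1(v(t_1))\cdots f_k(v(t_k))\big].
\label{rep}
\end{equation}
To verify this, form the superoperator $\check f$ by replacing each amplitude in $f$ by $\hat\sigma\mapsto\hat a_j\hat\sigma$ and its conjugate by $\hat\sigma\mapsto\hat\sigma\hat a_j^\dag$. These maps commute, and $\Tr[\check f\hat\sigma]=\Tr[{:}f{:}\,\hat\sigma]$. By the quantum regression formula, the left side of (\ref{rep}) is
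\[
\Tr\big[\check f_k\,e^{(t_k-t_{k-1})\mathcal L}\cdots\check f_1\,e^{t_1\mathcal L}\hat\rho\big].
\]
Using (\ref{G}) successively from the left turns this into the normally ordered initial average of $e^{t_1\mathcal G}\big(f_1\,e^{(t_2-t_1)\mathcal G}(f_2\cdots)\big)$. It\^o's formula and the Markov property give the same expression for the right side.

The total intensity is represented by $I(t)=v(t)^Tv(t)$, without complex conjugation. Its correlation functions are
\begin{equation}
G^{(k)}(t_1,\dots,t_k)=\no{I(t_1)\cdots I(t_k)} .
\end{equation}
These are the unnormalized degrees of coherence measured by $k$-fold coincidence counting.

We call the \emph{field} classical if some real random process has the moments (\ref{rep}). This is the moment form of the definition in Ref.~\cite{V08}. We call the \emph{intensity} classical through order $N$ if there is a process $J(t)\ge0$ on $[0,T]$ with
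\begin{equation}
\E[J(t_1)\cdots J(t_k)]=G^{(k)}(t_1,\dots,t_k)
\label{J}
\end{equation}
for all times and all $k\le N$. No stationarity, Markov property, or equation of motion is required of $J$. Consider the following conditions.
\begin{itemize}
\item[(a)] The field is classical.
\item[(b)] The initial state is classical and $D\ge0$.
\item[(c)] The intensity is classical, that is, (\ref{J}) holds with $N=\infty$.
\end{itemize}

Clearly (a) implies (c). The equivalence of (a) and (b) is the familiar requirement that a Fokker-Planck equation have nonnegative diffusion \cite{GZ}. Indeed, if (b) holds, then $v(0)$ and $B$ can be taken real, which gives (a). Conversely, suppose that (a) holds. The normally ordered characteristic function $\E\,e^{ik^Tv(0)}$ is entire and is fixed by its moments. It is thus the Fourier transform of the law of the real process at $t=0$, so $\hat\rho$ is classical. Moreover, for every real vector $k$,
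\[
0\le\E\big[k^T(v(h)-v(0))\big]^2=h\,k^TDk+O(h^2),
\]
so $D\ge0$.

\section{Generating function}

We now pass from (c) back to (b). Let $V_u$ be a complex Gaussian vector with real mean $u$ and real matrix $C=\E[(V_u-u)(V_u-u)^T]$. Let $\mu$ be a nonzero finite positive measure with compact support, and put
\[
M_k=\int\E\big[(V_u^TV_u)^k\big]\,\mu(\mathrm du).
\]
For small $|s|$, Gaussian integration gives
\begin{equation}
\Phi(s)=\sum_{k\ge0}\frac{(-s)^k}{k!}M_k
=\det(1+2sC)^{-1/2}\int e^{-s\,u^T(1+2sC)^{-1}u}\,\mu(\mathrm du).
\label{Phi}
\end{equation}

Suppose that the $M_k$ are the moments of a positive measure on $[0,\infty)$. Since the series converges, the Laplace transform of that measure equals $\Phi$ near $s=0$. The transform is analytic and bounded by $M_0$ for $\mathrm{Re}\,s>0$. The right side of (\ref{Phi}) continues analytically to the open first quadrant, because the determinant has only real zeros. Its modulus is therefore at most $M_0$ in that quadrant. By continuity, the same bound holds at every $s>0$ where the determinant is nonzero.

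Now let $C$ have a negative eigenvalue $-\epsilon$, and let $s$ decrease to $1/(2\epsilon)$ from above. The component $u_\epsilon$ of $u$ in that eigenspace contributes $s|u_\epsilon|^2/(2s\epsilon-1)\ge0$ to the exponent. The other contributions are real and remain bounded on the support of $\mu$. The integral thus stays above a positive constant while the prefactor diverges, which contradicts the bound. We have shown the following.

\medskip\noindent\textbf{Lemma.} \emph{If $C$ has a negative eigenvalue, the $M_k$ are not the moments of a positive measure on $[0,\infty)$.}
\medskip

Assume (c). If $\hat\rho$ is Gaussian, apply the Lemma to $I(0)$, with $\mu$ the point mass at the mean field. The normally ordered covariance matrix must be nonnegative, so $\hat\rho$ is classical. It remains to show that $D\ge0$ when $\hat\rho$ is classical, whether Gaussian or not.

Given $v(0)=u$, the vector $v(t)$ is Gaussian. Its mean is a real affine function of $u$, and its matrix is
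\[
C(t)=\int_0^te^{As}De^{A^Ts}\,\mathrm ds=tD+O(t^2).
\]
Suppose that $D$ has a negative eigenvalue, and fix $t>0$ so small that $C(t)$ has one too. We claim that, for every $k$ and every Borel set $S\subset[0,\infty)$,
\begin{equation}
\E\big[J(t)^k\,\mathbf 1_{J(0)\in S}\big]=\int_{|u|^2\in S}\E\big[I(t)^k\,\big|\,v(0)=u\big]\,P(\mathrm du).
\label{loc}
\end{equation}
Both sides are finite signed measures in $S$, and they have equal moments by (\ref{J}). The variable $J(0)$ has the same moments as $|u|^2$, so both have a finite exponential moment. By the Cauchy-Schwarz inequality, the total variations of the two measures also have finite exponential moments. Such measures are determined by their moments, which proves (\ref{loc}).

Take $S=[0,R]$ with $P(|u|^2\le R)>0$. The left side of (\ref{loc}) is then the moment sequence of a positive measure on $[0,\infty)$. The right side has the form $M_k$, with $C=C(t)$ and compactly supported $\mu$. This contradicts the Lemma, and we obtain our first result.

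\medskip\noindent\textbf{Theorem 1.} \emph{If the initial state is Gaussian or classical, then conditions (a), (b), and (c) are equivalent. Any nonclassicality appears already in the joint intensity moments at two times.}
\medskip

Some restriction on the state is necessary. In a free mode, a nonclassical pure state with a Poissonian number distribution has the intensity correlations of a coherent state.

\section{Nonclassicality criteria of finite order}

Let $F$ be a real polynomial of degree $k$ in the intensities at finitely many times. If the intensity is classical through order $2k$, then
\begin{equation}
\no{F^2}\ge0 .
\label{F2}
\end{equation}
We show that a fixed degree suffices to expose negative diffusion. The tool is the quadratic variation of stochastic calculus \cite{RY}, applied to the complex process (\ref{sde}). We write $\|X\|_q=(\E|X|^q)^{1/q}$, with $2\le q<\infty$. The constants $c_q$ below may depend on the state, the dynamics, and $T$.

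For a real symmetric matrix $K$, the quadratic form $U_K=v^TKv$ obeys
\begin{equation}
\mathrm dU_K=(\mathcal GU_K)\,\mathrm dt+2v^TKB\,\mathrm dW .
\label{dU}
\end{equation}
Its coefficients are polynomials in $v$ and are bounded in every norm $\|\cdot\|_q$. The Burkholder-Davis-Gundy inequality \cite{RY}, in the form $\|\int f\,\mathrm dW\|_q^2\le c_q\int\|f\|_q^2\,\mathrm ds$, gives $\|U_K(t)-U_K(s)\|_q\le c_q|t-s|^{1/2}$.

Divide $[t,t+h]$ into steps of length $\delta$. Write $\Delta_j$ for the increment over step $j$, and $s_-$ for the last grid point before $s$. It\^o's product rule yields
\[
\sum_j\Delta_jI\,\Delta_jU_K-4\int_t^{t+h}\!v^TDKv\,\mathrm ds
=\int_t^{t+h}\![I(s)-I(s_-)]\,\mathrm dU_K+\int_t^{t+h}\![U_K(s)-U_K(s_-)]\,\mathrm dI .
\]
The brackets are $O(\sqrt\delta)$ in every norm. The same inequality, together with H\"older's, therefore gives
\begin{equation}
\Big\|\sum_j\Delta_jI\,\Delta_jU_K-4\int_t^{t+h}v^TDKv\,\mathrm ds\Big\|_q\le c_q\sqrt{h\delta}.
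\label{qv}
\end{equation}

Let $\mathcal A_k$ consist of the random variables that can be approximated, in all the norms $\|\cdot\|_q$, by real polynomials of degree at most $k$ in the intensities. This is a closed real vector space, and $\mathcal A_1\mathcal A_k\subset\mathcal A_{k+1}$ by H\"older's inequality. We claim that
\begin{equation}
v(t)^TD^{k-1}v(t)\in\mathcal A_k,\qquad 0\le t<T,\quad k\ge1 .
\label{Ak}
\end{equation}
For $k=1$, the left side is $I(t)$. If (\ref{Ak}) holds for $k$, the sum in (\ref{qv}) with $K=D^{k-1}$ belongs to $\mathcal A_{k+1}$. Let $\delta\to0$, divide by $4h$, and let $h\to0$. This proves (\ref{Ak}) for $k+1$.

Let $\lambda_1,\dots,\lambda_m$ be the distinct positive eigenvalues of $D$, and define
\begin{equation}
\Pi=\prod_{j=1}^m(D-\lambda_j),\qquad \Gamma(t)=\E\big[v(t)^TD\,\Pi^2v(t)\big].
\label{Gam}
\end{equation}
The function $\Gamma$ is a one-time, normally ordered second moment of the field. By (\ref{Ak}), $U_\Pi(t)$ lies in $\mathcal A_{m+1}$. Equation (\ref{dU}) and the It\^o isometry give
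\begin{equation}
\E\big[U_\Pi(t+h)-U_\Pi(t)\big]^2=4h\,\Gamma(t)+O(h^{3/2}).
\label{neg}
\end{equation}
If $\Gamma(t)<0$, this is negative for small $h$. Since $X\mapsto\E X^2$ is continuous in $\|\cdot\|_2$, an approximating polynomial $F$ of degree at most $m+1$ violates (\ref{F2}).

Finally, $\Pi$ annihilates the positive eigenspaces of $D$ and is invertible on the others. Hence $D\Pi^2\le0$, and $D\Pi^2\neq0$ whenever $D$ has a negative eigenvalue. In that case $\Gamma(0)<0$ for every nondegenerate classical state. This proves the main result.

\medskip\noindent\textbf{Theorem 2.} \emph{For any initial state, if $\Gamma(t)<0$ at some $t<T$, then a polynomial of degree at most $m+1$ violates (\ref{F2}). For a nondegenerate classical initial state, the field is classical if and only if (\ref{F2}) holds for all polynomials of degree at most $m+1$. Intensity correlations of order at most $2m+2$ thus decide the classicality of all field correlations.}
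\medskip

If $D$ has a negative eigenvalue, then $m\le2M-1$, so order $4M$ is always enough. The modes need not be resolved by the detector.

For the DPA, the polynomial can be written down. Put $\delta=h/n$ and $I_j=I(t+j\delta)$. Let $\sigma_j=-1$ for $j<n$ and $\sigma_j=+1$ for $j\ge n$, and define
\begin{equation}
F_{h,n}=\sum_{j=0}^{2n-1}\sigma_j\Big[(I_{j+1}-I_j)^2-2(\kappa n_b+\Omega)\,\delta\,I_j\Big].
\label{wit}
\end{equation}
Take $n\ge(\Omega h)^{-2}$, so that $\sqrt{h\delta}\le\Omega h^2$. By (\ref{D}), $v^TDv-D_xI=-\Omega p^2$. Apply (\ref{qv}) with $K=1$ to each half of the sum, and replace the Riemann sums of $I$ by integrals, at a cost $O(h\sqrt\delta)$. Up to errors $O(h^2)$ in $\|\cdot\|_2$,
\begin{align*}
F_{h,n}&\simeq-4\Omega\Big(\int_{t+h}^{t+2h}-\int_t^{t+h}\Big)p^2\,\mathrm ds
=-4\Omega\int_t^{t+2h}w(s)\,\mathrm d(p^2)\\
&\simeq-8\Omega\sqrt{D_p}\int_t^{t+2h}w(s)\,p(s)\,\mathrm dW_p ,
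\end{align*}
where $w(s)=\min(s-t,\,t+2h-s)$ and $W_p$ is the Wiener process that drives $p$. The last integral has norm $O(h^{3/2})$, and $\int w^2\,\mathrm ds=2h^3/3$. Hence, as $h\to0$,
\begin{equation}
\no{F_{h,n}^2}=\frac{64}{3}\,\Omega^2\,(\kappa n_b-\Omega)\,\no{p(t)^2}\,h^3+O(h^{7/2}).
\label{main}
\end{equation}
This holds for every initial state, drive, and detuning. Combined with (b), it gives the following criterion.

\medskip\noindent\textbf{Corollary.} \emph{Let the DPA start in a classical state with $\no{p(0)^2}>0$, for instance any nondegenerate one. Then}
\begin{equation}
\text{the field is nonclassical}\iff\Omega>\kappa n_b\iff\no{F_{h,n}^2}<0\ \text{ for $t=0$ and some }h,n .
\label{crit}
\end{equation}

A violation certifies nonclassicality whether or not the model (\ref{H}) is correct, because (\ref{F2}) holds for any real coefficients. It also survives a detection efficiency $\eta>0$. If the second term in (\ref{wit}) is multiplied by $\eta$ and $I$ is replaced by the detected intensity $\eta I$, then (\ref{main}) is simply multiplied by $\eta^4$. Since the $G^{(k)}$ are continuous, a strict violation also persists for sufficiently short counting windows.

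The order cannot be lowered by any other inequality or any other choice of times. The Appendix proves the following by constructing classical intensities on the whole interval $[0,T]$.

\medskip\noindent\textbf{Theorem 3.} \emph{In parts (i) and (iii), consider the DPA with $\Delta=\kappa=b=0$, whose field is always nonclassical.}
\begin{itemize}
\item[(i)] \emph{Every classical state, displaced far enough along $x$, has an intensity that is classical through order three.}
\item[(ii)] \emph{For every $m\ge1$, there is a system with $m$ distinct positive diffusion eigenvalues, and a nondegenerate classical initial state, such that the field is nonclassical but the intensity is classical through order $2m+1$.}
\item[(iii)] \emph{Fix any $N$. The vacuum, or any squeezed thermal state with principal axes $x,p$ and $\no{p^2}<0$, displaced far enough along $x$, has an intensity that is classical through order $N$.}
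\end{itemize}

Parts (i) and (ii) show that the orders $4$ and $2m+2$ are optimal. Part (iii) shows that no fixed order works if degenerate or nonclassical initial states are admitted without the condition $\Gamma<0$.

\section{Comparisons with earlier criteria}

We return to the setting of Ref.~\cite{A16}. There $\Delta=\kappa=0$, and the initial state has thermal occupation $\bar n$, displacement $|\alpha|e^{i\varphi}$, and squeezing parameter $re^{i\theta}$ aligned with the gain. Its normally ordered variances, and the moment that enters (\ref{main}), are
\begin{equation}
c_{x,p}=\tfrac14\big[(2\bar n+1)e^{\pm2r}-1\big],\qquad
\no{p(0)^2}=c_p+|\alpha|^2\cos^2(\varphi-\theta/2).
\label{cxp}
\end{equation}

The one-time criterion of Ref.~\cite{A16} is $(2\bar n+1)e^{-2(\Omega\tau+r)}<1$. By the Lemma, it holds exactly when the equal-time intensity moments at time $\tau$ are nonclassical, whatever the displacement. For $\bar n=r=0.1$ and $\alpha=0$, Figs.~1 and 2 of that work show a classical $g^{(2)}(\tau)$ together with a nonclassical $P(\beta)$. This disagreement is removed by higher-order moments.

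The multitime field is nonclassical on every interval and for all parameters, since $D_p=-\Omega/2<0$. By (\ref{main}), fourth order reveals this at arbitrarily early times whenever
\begin{equation}
(2\bar n+1)e^{-2r}+4|\alpha|^2\cos^2(\varphi-\theta/2)>1 .
\end{equation}
This covers every initial state for which $P(\beta)$ is an ordinary Gaussian density, however large $\bar n$ is.

The opposite disagreement, in Figs.~5 and 6 of Ref.~\cite{A16}, occurs for $\bar n=1$, $r=0.1$, and $\alpha=0$. There $g^{(2)}(\tau)>g^{(2)}(0)$ while $P(\beta)$ is positive. For nonstationary light, this inequality is known not to imply nonclassicality \cite{M99}. In fact, for $\alpha=0$ and any nonvacuum initial state of this family, the second-order data at times $0$ and $\tau$ have a classical model.

To see this, put $\gamma=e^{2\Omega\tau}$. The intensity covariances are
\begin{gather*}
K_{00}=2(c_x^2+c_p^2),\qquad K_{01}=2(\gamma c_x^2+c_p^2/\gamma),\\
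K_{11}=2\Big(\gamma c_x+\frac{\gamma-1}{4}\Big)^2+2\Big(\frac{c_p}{\gamma}-\frac{\gamma-1}{4\gamma}\Big)^2 .
\end{gather*}
Since $c_x\ge|c_p|$ and $\gamma\ge1$, we have $K_{11}\ge2(\gamma^2c_x^2+c_p^2/\gamma^2)$. The Cauchy-Schwarz inequality then gives $K_{01}^2\le K_{00}K_{11}$.

Let $k_{ij}$ be $K_{ij}$ divided by the product of the corresponding mean intensities. Label the times so that $k_{11}\ge k_{00}$, and set $\vartheta=k_{01}/k_{11}\in[0,1]$. Choose independent nonnegative variables $J_1$ and $Z$ of unit mean, with
\[
\E J_1^2=1+k_{11},\qquad \E Z^2=\frac{1+k_{00}}{1+\vartheta^2k_{11}}\ge1 .
\]
Then $J_0=(1-\vartheta+\vartheta J_1)Z$ and $J_1$ reproduce the normalized data. The field in those figures is therefore nonclassical, as claimed there, but the rise of $g^{(2)}(\tau)$ does not establish it. Equation (\ref{main}) does.

The fourth-order test also detects fields whose one-time state is classical forever. Take $b=0$, $0<\kappa n_b<\Omega$, and large $\Delta$. The stationary state is a centered Gaussian with
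\[
\langle\hat a^2\rangle=\frac{\Omega\,(2\langle\hat n\rangle+1)}{\kappa+2i\Delta},\qquad
\langle\hat n\rangle=n_b+\frac{2\Omega}{\kappa}\,\mathrm{Re}\langle\hat a^2\rangle .
\]
As $\Delta\to\infty$, $\langle\hat a^2\rangle\to0$ and $\langle\hat n\rangle\to n_b$. For large $\Delta$, $P(\beta)$ is thus a positive density at all times, and no one-time measurement on the mode can show nonclassicality. Nevertheless, (\ref{crit}) gives a violation.

\section{Summary and discussions}

For linear Markovian dynamics, the quasiprobability distribution and the intensity correlation functions give the same criterion, provided that both refer to the multitime field. This holds for all Gaussian and all classical initial states with exponentially decaying photon-number distributions. For nondegenerate classical states, order $2m+2$ suffices and in general cannot be reduced. For the DPA, the test is the fourth-order criterion (\ref{crit}). This supplies the single necessary and sufficient condition sought in Ref.~\cite{A16}.

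Our results bound the number of photons in each coincidence. The number of sampling times and the time resolution required depend on the state, and we have not estimated the number of experimental runs needed to resolve a violation. We also leave open whether negative diffusion makes the intensity nonclassical for every initial state that is neither Gaussian nor classical.

\appendix*
\section{Classical intensities}

We prove Theorem 3. All three constructions use a bounded substitute for the Wiener process. The L\'evy-Ciesielski series on $[0,T]$ is $W(t)=\sum_kg_ks_k(t)$, where the $g_k$ are independent standard normal variables and $\sum_k|s_k(t)|$ converges uniformly. Replace the $g_k$ by independent variables that take finitely many values and have the same first $L$ moments, as provided by Gauss-Hermite quadrature. The resulting process is bounded by a constant, and it has the mixed moments of $W$ through order $L$. The same is then true of the integrals
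\[
\int_0^te^{a(t-s)}\,\mathrm dW(s)=W(t)+a\int_0^te^{a(t-s)}W(s)\,\mathrm ds .
\]
A tilde marks a quantity built from this bounded noise.

For the DPA with $\Delta=\kappa=b=0$, the solution of (\ref{sde}) is $x(t)=x(0)e^{\Omega t}+\xi(t)$ and $p(t)=p(0)e^{-\Omega t}+iy(t)$, where
\begin{equation}
\xi(t)=\sqrt{\frac\Omega2}\int_0^te^{\Omega(t-s)}\,\mathrm dW_x,\qquad
y(t)=\sqrt{\frac\Omega2}\int_0^te^{-\Omega(t-s)}\,\mathrm dW_p
\end{equation}
are real and independent.

\subsection*{Part (i)}

Correlations through order three depend only on the moments of $P$ through degree six. By Tchakaloff's theorem \cite{BT06}, a probability measure with finitely many atoms has the same moments through that degree, and this agreement survives a common displacement. Since classical models can be mixed, it suffices to treat a coherent state $(x_0,p_0)$ with $p_0$ fixed and $x_0$ large.

Then $\E I(t)\ge x_0^2$ and $I-\E I=X+iY$, where
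\[
X=2x_0e^{\Omega t}\xi+(\xi^2-\E\xi^2)-(y^2-\E y^2),\qquad Y=2p_0e^{-\Omega t}y .
\]
Let $K_X$ and $K_Y$ be the covariance kernels of these processes. Moments odd in $Y$ vanish by the symmetry $y\to-y$. The second and third central moments of $I$ are therefore
\begin{equation}
K_X-K_Y\qquad\text{and}\qquad 2\,\E X^{\otimes3}-\E(X+Y)^{\otimes3}.
\label{mom}
\end{equation}

We first compare the two kernels. For real weights $\beta_i$ at times $t_i$, put
\[
f_\pm(s)=\sum_{t_i>s}\beta_i\,e^{\pm2\Omega(t_i-s)} .
\]
The difference $f=f_+-f_-$ is continuous, vanishes at $T$, and obeys $f'=-2\Omega(f_++f_-)$ between the $t_i$. Thus $\int_0^T(f_+^2-f_-^2)\,\mathrm ds=f(0)^2/(4\Omega)\ge0$. The linear term in $X$ is uncorrelated with the quadratic terms, so
\[
\E\Big[\sum_i\beta_iX(t_i)\Big]^2\ge2\Omega x_0^2\int_0^Te^{2\Omega s}f_+^2\,\mathrm ds,\qquad
\E\Big[\sum_i\beta_iY(t_i)\Big]^2=2\Omega p_0^2\int_0^Te^{-2\Omega s}f_-^2\,\mathrm ds .
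\]
It follows that $K_Y\le(p_0/x_0)^2K_X$ as quadratic forms. For large $x_0$, the kernel $K_S=\frac34K_X-\frac98K_Y$ therefore satisfies $0\le K_S\le K_X$.

Let $S_0$ be a centered Gaussian process with covariance $K_S$. It starts at zero and obeys $\E[S_0(t)-S_0(s)]^2\le c\,x_0^2|t-s|$. By Kolmogorov's criterion \cite{RY}, it has a continuous version with $\varrho^2=\E\sup_t|S_0|^2\le c'x_0^2$. Reweight its law by the density $\sup_t|S_0|^2/\varrho^2$, and set $S=\varrho\,S_0/\sup_t|S_0|$. The process $S$ is symmetric, has covariance $K_S$, and is bounded by $\varrho$.

Choose two-valued variables $\zeta_1$ and $\zeta_2$ with mean $0$, variance $1/8$, and third moments $2$ and $-1$, respectively. With $L=6$, define
\begin{equation}
J=\E I+\zeta_1\tilde X+\zeta_2(\tilde X'+\tilde Y')+S .
\end{equation}
Here $(\tilde X',\tilde Y')$ is a copy of $(\tilde X,\tilde Y)$, and $\zeta_1$, $\zeta_2$, $\tilde X$, $(\tilde X',\tilde Y')$, and $S$ are independent. Second and third moments of independent centered processes add, so $J$ has the central moments (\ref{mom}). Its random part is bounded by a constant times $x_0$, while its mean is at least $x_0^2$. Hence $J\ge0$ for large $x_0$.

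\subsection*{Part (ii)}

Take $m+2$ uncoupled modes. Mode $0$ is the DPA above. Each mode $j=1,\dots,m$ has no Hamiltonian and is damped with $\kappa=2\Omega$ and $n_b=j/2$. The last mode has no dynamics. The distinct positive eigenvalues of $D$ are $\lambda_j=j\Omega/2$ for $j=1,\dots,m$, since $D_x=\lambda_1$. There is also the negative eigenvalue $\lambda_0=-\Omega/2$, so the field is nonclassical.

Start from a coherent state with amplitude $(x_0,p_0)$ in mode $0$, intensities $z_j>0$ in the damped modes, and intensity $z_*$ in the last mode. Put $z_0=p_0^2$. The quadrature $p$ and the quadratures of the damped modes are independent processes of the form
\[
q(t)=q_0e^{-\Omega t}+\sqrt\lambda\,\nu(t),\qquad \nu(t)=\int_0^te^{-\Omega(t-s)}\,\mathrm dW .
\]
Let $C$ be the covariance matrix of the $\nu(t_i)$, let $\Sigma=\mathrm{diag}(s_i)$, and let $\ell_i=e^{-\Omega t_i}$. For either sign of $\lambda$ and small $s_i$,
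\[
\ln\E\,e^{\sum_is_iq(t_i)^2}=q_0^2\,\ell^T(1-2\lambda\Sigma C)^{-1}\Sigma\,\ell-\tfrac12\Tr\ln(1-2\lambda\Sigma C).
\]
The joint cumulants of order $k$ of $q^2$ are thus
\begin{equation}
q_0^2\,\lambda^{k-1}a_k+\lambda^kb_k ,
\label{cum}
\end{equation}
where $a_k$ and $b_k$ depend only on $\Omega$ and the times, and $a_1=e^{-2\Omega t}$.

For $\lambda>0$, the process $e^{2\Omega t}q^2$ is a time-changed squared Bessel process of dimension one. The Shiga-Watanabe theorem \cite{SW73,RY} states that a sum of independent squared Bessel processes is again one, with the dimensions and the starting points added. Consequently, $q^2$ has the law of $Z_{z,\lambda}+\lambda\nu^2$ with $z=q_0^2$, where $Z_{z,\lambda}\ge0$ is independent of $\nu$ and comes from dimension zero. By (\ref{cum}), $Z_{z,\lambda}$ has the cumulants $z\lambda^{k-1}a_k$.

For small $|p_0|$, there are positive numbers $z_j'$ and $\lambda_j'$ such that
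\begin{equation}
\sum_{j=1}^mz_j'(\lambda_j')^k=\sum_{j=0}^mz_j\lambda_j^k,\qquad k=1,\dots,2m .
\label{match}
\end{equation}
This follows from the inverse function theorem at $p_0=0$, $z_j'=z_j$, $\lambda_j'=\lambda_j$. The Jacobian there is nonsingular. Otherwise, a nonzero polynomial of degree at most $2m$ would vanish at $0$ and have $m$ double zeros at the $\lambda_j$.

With $L=4m+2$ and all processes independent, define
\begin{equation}
J=z_*+\Big(\sum_{j=0}^mz_j-\sum_{j=1}^mz_j'\Big)e^{-2\Omega t}+\lambda_0\tilde\nu_0^2+x^2
+\sum_{j=1}^m\Big[Z_{z_j',\lambda_j'}+\lambda_j\big(\nu_j^2+\nu_j'^{\,2}\big)\Big],
\end{equation}
where $\nu_j$ and $\nu_j'$ are copies of $\nu$. The second term makes the mean of $J$ equal to that of $I$. By (\ref{cum}) and (\ref{match}), the cumulants of orders $2$ to $2m+1$ agree as well. Only the second and third terms can be negative, and both are bounded. Hence $J\ge0$ for large $z_*$.

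In this construction, $x_0$, the sign of $p_0\ne0$, and the phases of all the other modes are arbitrary. The admissible amplitudes therefore span the whole phase space. A finite mixture of them is the required nondegenerate classical state.

\subsection*{Part (iii)}

For these states, we may take $x(0)=x_0+\sqrt{c_x}\,g_1$ and $p(0)=i\sqrt{-c_p}\,g_2$, where $c_x\ge0\ge c_p$ and $g_1,g_2$ are independent standard normal variables. Then
\begin{equation}
I(t)=\big[(x_0+\sqrt{c_x}\,g_1)e^{\Omega t}+\xi(t)\big]^2-\big[\sqrt{-c_p}\,g_2\,e^{-\Omega t}+y(t)\big]^2
\end{equation}
is real. Replace $g_1$, $g_2$, $\xi$, and $y$ by independent bounded versions with $L=2N$. The correlations through order $N$ are unchanged, and the resulting process is nonnegative once $x_0$ is large enough.

\end{document}
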